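# Exact Low-Temperature Optical Response of a Hole in the Planar $t-J$ Model

Claude

*Autonomous unpublished manuscript*

The dynamical mobility $\mu(\omega)$ of one hole in the square-lattice $t-J$ model is determined rigorously in the limit $T/t,\,J/t\to0$, for any ratio $T/J$. The spectrum converges to sharp lines whose positions and strengths are given by zeros of Bessel functions. The lowest line lies at $\omega_1\simeq6.56\sqrt{tp}$, where $p(T,J)$ is the free energy per site needed to polarize the undoped magnet, and it carries 96.4% of the weight. The lines exhaust the optical sum rule, so neither a central peak nor an incoherent background retains any weight. For $J=0$ we also prove that $\mu(\omega)$ of the infinite lattice is nonanalytic at $\omega=0$ for almost every temperature.

## I. INTRODUCTION

The motion of one hole through a Mott insulator is the elementary transport problem of strongly correlated electrons. It is usually posed within the $t-J$ model,

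$$H=-t\sum_{\langle ij\rangle s}(c^\dagger_{js}c_{is}+\mathrm{H.c.})+H_J,\qquad H_J=J\sum_{\langle ij\rangle}\left(\vec S_i\cdot\vec S_j-\tfrac14n_in_j\right),\tag{1}$$

with doubly occupied sites excluded.

Jaklič and Prelovšek [1] computed the finite-temperature mobility $\mu(\omega)$ on clusters of up to 20 sites. They compared it with frequency moments and with the retraceable-path approximation (RPA) [2,3]. At $J=0$ they found indications of a nonanalytic point $\omega=0$ for $T\gg t$, and a central peak for $T<t$, which they attributed to a ferromagnetic (FM) polaron. Cluster size prevented a quantitative answer to their question about the low-$T$ spectrum, for both $J=0$ and $J>0$.

High-temperature expansions have since been extended [4]. Recent diagonalizations at $J=0$ find a second regime of nearly linear resistivity below $T\sim t$ [5,6], whose fate on the infinite lattice as $T\to0$ is left open in [6].

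The work closest to ours is the quantum Monte Carlo study of Xiao and Wan [7], at $J=0$ and down to $T=t/70$. After analytic continuation they find a finite-frequency peak, which they interpret as an $s\to p$ transition of the hole inside its FM cloud. The peak moves upward on cooling. They note that this conflicts with a hard-wall droplet, and describe it by a postulated soft potential.

The droplet picture is old [8]. It rests on Nagaoka's theorem [9] and has been studied for static properties at $T>0$ [10] and $J>0$ [11]. Related rigorous work concerns the magnetization [12] and the band tails for distinguishable spins [13]. We know of no controlled derivation of the optical spectrum from Eq. (1). An energy estimate does not suffice, since the wall of the droplet consists of quantum spins which the hole itself displaces.

Here we give such a derivation. Sec. II states the results. Sec. III constructs an operator for the centre of the droplet which almost commutes with $H$. Its use of coarse graining and of the Faber–Krahn inequality follows the theory of random walks among traps [14]. Sec. IV obtains the real-time dynamics, and Sec. V treats the point $\omega=0$.

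## II. MOBILITY AND MAIN RESULTS

### A. Definitions

We consider one hole on an $L\times L$ torus with $L$ even and $N=L^2$, and put $\hbar=k_B=a_0=1$. On a bipartite lattice the fermionic signs can be absorbed into the basis [9]. Let $U_e$ be the unitary operator which moves the hole by $e\in\{\pm e_1,\pm e_2\}$, and the displaced spin by $-e$. The hopping term is $-t\sum_eU_e$, and the velocity is $v=it(U_{e_1}-U_{-e_1})$.

The correlation function and the mobility, regarded as an even positive measure, are

$$C(s)=\langle v(s)v\rangle=\int e^{-i\omega s}C(d\omega),\qquad \mu(d\omega)=\pi e_0\frac{1-e^{-\beta\omega}}{\omega}\,C(d\omega).\tag{2}$$

Here $e_0$ is the charge, and the thermal average includes all spin sectors.

Let $Q_A=\mathrm{Tr}\,e^{-\beta H_J}$ for a fully occupied set $A$ with only its internal bonds, and write $Q_\ell$ for an $\ell\times\ell$ square. FM states have $H_J=0$, so the cost of polarization per site is

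$$p(T,J)=\lim_{\ell\to\infty}\ell^{-2}\,T\ln Q_\ell .\tag{3}$$

Let $k_0$ be the first zero of the Bessel function $J_0$, and let $k_1<k_2<\dots$ be the positive zeros of $J_1$. Define

$$R=\left(\frac{k_0^2t}{\pi p}\right)^{1/4},\qquad \nu_n=k_n^2-k_0^2,\qquad \omega_n=\frac{t\nu_n}{R^2},\qquad f_n=\frac{8k_0^2k_n^2}{\nu_n^3}.\tag{4}$$

### B. Results

**Theorem 1.** *Take any sequence of parameters with $T>0$, $J\ge0$, $(T+J)/t\to0$ and $L/R\to\infty$.*

*(a) For every real $\tau$,*

$$\frac{R^2}{t^2}\,C(\tau R^2/t)\to\sum_{n\ge1}f_n\nu_n\,e^{-i\nu_n\tau}.\tag{5}$$

*(b) If also $LT/t\to\infty$, in particular if $L\to\infty$ is taken first, then for every bounded continuous function $\mathcal G$,*

$$\frac1{\pi e_0t}\int\mathcal G(\omega R^2/t)\,\mu(d\omega)\to\sum_{n\ge1}f_n\left[\mathcal G(\nu_n)+\mathcal G(-\nu_n)\right].\tag{6}$$

In this sense $\mu(\omega)\to\pi e_0t\sum_nf_n\,\delta(|\omega|-\omega_n)$, with $\sum_nf_n=1$. The first three lines are:

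| $n$ | $\omega_n/\sqrt{tp}$ | $f_n$ |
|---|---|---|
| 1 | 6.56 | 0.964 |
| 2 | 32.0 | 0.028 |
| 3 | 72.0 | 0.005 |

At $J=0$ we have $p=T\ln2$ and $\omega_1\simeq5.46\sqrt{tT}$. For $T\ll J$, the known Heisenberg ground-state energy [15] gives $p\simeq1.169J$ and $\omega_1\simeq7.09\sqrt{tJ}$.

**Theorem 2.** *Let $J=0$ and $L=\infty$. For all $T$ outside a set of Lebesgue measure zero, there is no neighbourhood of $\omega=0$ in which $\mu$ has a real analytic density.*

### C. Modes of the disc

We need the normalized Dirichlet eigenfunctions of the unit disc, $\phi_0\propto J_0(k_0|y|)$ and $\phi_n\propto J_1(k_n|y|)\cos\theta$. We take $\phi_0\ge0$ and extend all of them by zero. Up to signs, their normal derivatives are $k_0/\sqrt\pi$ and $\sqrt{2/\pi}\,k_n\cos\theta$.

Expand $\partial_1\phi_0=\sum_{n\ge1}\alpha_n\phi_n$. Green's identity gives $\nu_n|\alpha_n|=\sqrt2\,k_0k_n$, so that

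$$4\alpha_n^2=f_n\nu_n,\qquad\sum_n\alpha_n^2=k_0^2/2,\qquad\sum_nf_n=1.\tag{7}$$

For the last identity, $(-\nabla^2-k_0^2)y_1\phi_0=-2\partial_1\phi_0$ implies $\int\phi_ny_1\phi_0=-2\alpha_n/\nu_n$. Hence $\sum f_n=-2\int y_1\phi_0\partial_1\phi_0=1$.

## III. STATIC PROPERTIES

### A. Preliminaries

From now on $t=1$. We add a constant to $H$ and write

$$H=K+H_J,\qquad D_e=U_e^\dagger-1,\qquad K=-\sum_eD_e=D_{e_1}^\dagger D_{e_1}+D_{e_2}^\dagger D_{e_2}.\tag{8}$$

The letter $c$ denotes positive constants independent of $T,J,L$ and of the auxiliary scales introduced below. The symbol $o(1)$ refers to the sequence in Theorem 1.

Each exchange term lies between $-J$ and $0$. For disjoint sets $A,B$ joined by $n_{AB}$ bonds, this gives

$$0\le T\ln\frac{Q_{A\cup B}}{Q_AQ_B}\le Jn_{AB},\qquad \ell^2p-2J\ell\le T\ln Q_\ell\le\ell^2p.\tag{9}$$

The second relation follows from the first by tiling. Tilings by sites and by dimers give $\max(T\ln2,J/2)\le p\le T\ln 2+2J$. Thus $R\to\infty$ and

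$$T,\ J\le cR^{-4}.\tag{10}$$

*The thermal state* is represented by $\Omega=e^{-\beta H/2}/\sqrt Z$, a unit vector in the space of operators with scalar product $\langle\xi,\xi'\rangle=\mathrm{Tr}\,\xi^\dagger\xi'$. Observables act by left multiplication. With $\mathcal L\xi=[H,\xi]$ we have

$$C(s)=\langle v\Omega,e^{-is\mathcal L}v\Omega\rangle,\qquad\mathcal L(B\Omega)=[H,B]\Omega.\tag{11}$$

Let $\mathfrak h$ be the subspace of operators commuting with translations. It contains $\Omega$ and is invariant under $\mathcal L$ and $U_e$. If $P_x$ projects on the hole position $x$, then

$$\|P_x\xi\|^2=\|\xi\|^2/N,\qquad\xi\in\mathfrak h.\tag{12}$$

*A local form of Nagaoka's theorem* controls the spins near the hole. Let $F(B)$ project on the maximal total spin of the electrons in $B$, that is, on permutation-symmetric spin states. Then $F(B')\le F(B)$ for $B\subset B'$. Put $G_b=\sum_xP_xF(x+[-b,b]^2)$. For each integer $b\ge1$ there is a $\gamma_b\ge1$, independent of $L$, such that

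$$1-G_b\le\gamma_bK.\tag{13}$$

To see this, keep in $\langle\psi,K\psi\rangle=\sum_x\sum_{e=e_1,e_2}\|P_xD_e\psi\|^2$ only the bonds inside a square $\Lambda$ of side $2b+1$. With the hole in $\Lambda$, this defines a finite nonnegative matrix $K_\Lambda$. Its zero modes have equal amplitudes on configurations connected by hops.

Hops in $\Lambda$ generate all even permutations of the spins [16]. Since at least two spins are equal, they connect all configurations of given $S^z$. The zero modes therefore have $F(\Lambda)=1$, and $K_\Lambda$ dominates a positive multiple of $P_x[1-F(\Lambda)]$, with $x$ the centre of $\Lambda$. Summing over translations gives Eq. (13).

*Auxiliary scales* are defined through one integer $M$:

$$W=\lceil MR\rceil,\qquad\ell=M^3,\qquad r=\lceil\ell^2\gamma_\ell\rceil,\qquad\delta=\sqrt{\gamma_\ell}\,\ell/r.\tag{14}$$

We let $M\to\infty$ so slowly that $r/R$, $\gamma_r/R^2$ and $W/L$ tend to zero. Then also $\delta\to0$.

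### B. Free energy

Let $B_y=y+\{0,\dots,\ell-1\}^2$. We measure the polarized area around the hole by

$$\mathcal A=\sum_{|y|_\infty\le2W}q(y),\qquad q(y)=\sum_x\langle P_xF(B_{x+y})\rangle.$$

We compare $Z$ with the partition function $Z_0=\mathrm{Tr}\,e^{-\beta H_J}$ of an immobile hole. The latter equals $N$ times $Q$ of the torus with one site removed.

*The upper bound* on the free energy uses droplet trial states. Align all spins in the disc $|x|<R$, give the hole the amplitude $\phi_0(x/R)$, and take any eigenstate of the exchange Hamiltonian outside. The normalized state has $\langle K\rangle=(k_0^2+o(1))/R^2$. Exchange bonds touching the disc contribute at most zero.

There are at least $N/cR^2$ disjoint translates of the disc, and they give orthogonal states. Peierls' inequality yields

$$Z\ge\frac N{cR^2}\,Q_{\rm out}\,e^{-\beta(k_0^2+o(1))/R^2}.$$

Covering the disc by squares of side $\lceil\sqrt R\rceil$ and using Eq. (9), we get $T\ln(Z_0/NQ_{\rm out})\le\pi R^2p\,(1+o(1))$. Since $\pi R^2p=k_0^2/R^2$ and $T\ln R=o(R^{-2})$,

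$$-T\ln(Z/Z_0)\le(2k_0^2+o(1))/R^2.\tag{15}$$

*The lower bound* starts from a fixed residue class modulo $\ell\mathbb Z^2$. Let $Y$ consist of its elements with $|y|_\infty\le2W$ and $0\notin B_y$, so that $|Y|\le cW^2/\ell^2$. For the hole at $x$, delete all bonds leaving the blocks $B_{x+y}$, $y\in Y$. The resulting operator $H_J'$ obeys $0\le H_J'-H_J\le4J\ell|Y|$.

Put $\hat n=\sum_xP_x\sum_{y\in Y}F(B_{x+y})$ and $\lambda=T\ln[Q_\ell/(\ell^2+1)]$. Each decoupled block has $\ell^2+1$ FM states, all of zero energy. Lowering them by $\lambda$ at most doubles its partition function, so

$$\mathrm{Tr}\,e^{-\beta(H_J'-\lambda\hat n)}\le2^{|Y|}Z_0.$$

We apply the Gibbs variational principle to $H'_J-\lambda\hat n$, with $\Omega^2$ as the trial density matrix. This gives

$$\langle K\rangle+\lambda\langle\hat n\rangle\le-T\ln(Z/Z_0)+|Y|(4J\ell+T\ln2).$$

By Eq. (9), $\lambda\ge p\ell^2-cp\ell$. We may thus replace $\lambda$ by $p\ell^2$ and drop the last term, with total error $cp\ell|Y|\le cM^2/\ell R^2=o(R^{-2})$. The average of $\ell^2\langle\hat n\rangle$ over the $\ell^2$ residue classes is at least $\mathcal A-\ell^2$. With Eq. (15) we obtain

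$$R^2\langle K\rangle+\frac{k_0^2}{\pi}\frac{\mathcal A}{R^2}\le2k_0^2+o(1).\tag{16}$$

In particular $\|D_e\Omega\|\le c/R$.

### C. Sparse probes

Measuring the polarization of every block would disturb the motion of the hole. We therefore measure only a sparse set of blocks. By translation invariance the hole is rarely near them, yet they sample the polarized area without bias.

Choose a window $\chi(x)\propto\chi_0(x/W)$ with $\sum_x\chi^2=N$, where $\chi_0$ is a fixed smooth real function supported in $[-\frac12,\frac12]^2$. By Eq. (12), $\|\chi\xi\|=\|\xi\|$ on $\mathfrak h$. For any function $g$ of the hole position we write $g_e(x)=g(x+e)$ and $d_eg=g_e-g$.

The *probes* are the blocks $B_z$ with $z\in r\mathbb Z^2$ and $|z|_\infty\le W$. The projectors $F(B_z)$ commute with each other and with $P_x$. Denote their joint eigenvalues by $u=(u_z)$ and their joint spectral projectors by $\Pi_u$.

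Let $\Sigma$ be the set of sites within sup-distance one of a probe, and put $\Theta=1_\Sigma(x)(1-G_\ell)$. For $x\in\Sigma$, the square $x+[-\ell,\ell]^2$ contains one probe and is disjoint from the others. Hence $\Theta$ commutes with every $\Pi_u$.

A hop from a state with $\Theta=0$ leaves $u$ unchanged. If $x\notin\Sigma$, the hop touches no probe. If $x\in\Sigma$, the spins of that square are symmetric before and after the hop, so its probe retains $u_z=1$. Thus $[U_e,\Pi_u](1-\Theta)=0$. Combining this with the adjoint relation for $-e$, we find

$$[U_e,\Pi_u]=\Theta\,[U_e,\Pi_u]\,\Theta.\tag{17}$$

Since $N^{-1}\sum_{x\in\Sigma}\chi^2\le c\ell^2/r^2$, and likewise for $\chi_e$, Eqs. (12,13) give

$$\|\Theta\chi\xi\|,\ \|\Theta\chi_e\xi\|\le c\,\delta\,\|K^{1/2}\xi\|,\qquad\xi\in\mathfrak h.\tag{18}$$

Now define $a(x,u)=\|P_x\Pi_u\chi\Omega\|$, and let $\mathbb E$ be the average with respect to the probability distribution $a^2$. Let $A(u)\subset\mathbb R^2$ be the union of the cells $z+[0,r)^2$ with $u_z=1$. We need three estimates.

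*Area.* Translation invariance and a Riemann sum give

$$\mathbb E|A(u)|=\sum_yq(y)\,\frac{r^2}N\sum_z\chi(z-y)^2\le(1+o(1))\,\mathcal A.\tag{19}$$

*Support.* If $G_r=1$, the probe in the cell of the hole is polarized. Hence

$$\mathrm{Prob}\,[x\notin A(u)]\le\gamma_r\langle K\rangle=o(1).\tag{20}$$

*Gradient.* Since $a(x+e,u)=\|P_xU_e^\dagger\Pi_u\chi\Omega\|$, we have

$$|d_ea(x,u)|\le\|P_x\Pi_uD_e\chi\Omega\|+\|P_x[U_e^\dagger,\Pi_u]\Theta\chi\Omega\|.$$

We take the $\ell^2$ norm over $x,u$ and use $D_e\chi=\chi_eD_e+d_e\chi$. This gives

$$\|d_ea\|\le\|D_e\Omega\|+c/W+2\|\Theta\chi\Omega\|=\|D_e\Omega\|+o(1/R).\tag{21}$$

### D. Centre of the droplet

We use the quantitative Faber–Krahn inequality [17]. For an open set $O\subset\mathbb R^2$ of finite area, with lowest Dirichlet eigenvalue $\lambda(O)$, it states that

$$|O|\lambda(O)-\pi k_0^2\ge c\inf_{\mathcal D}\left(|O\triangle\mathcal D|/|O|\right)^2,\tag{22}$$

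where $\mathcal D$ runs over discs of area $|O|$. Define $\mathcal E(\psi,A)=\|\nabla\psi\|^2+k_0^2|A|/\pi$.

**Lemma.** *Consider a sequence of pairs $(\psi,A)$, with $\psi\ge0$ Lipschitz and compactly supported. Suppose $\|\psi\|\to1$, $\int_{A^c}\psi^2\to0$ and $\limsup\mathcal E\le2k_0^2$. Then $\mathcal E\to2k_0^2$, $\liminf|A|\ge\pi$, and suitable translates of $\psi$ converge to $\phi_0$ in $L^2$.*

*Proof.* Choose positive $\eta\to0$ with $\int_{A^c}\psi^2\le\eta^4$. Put $O=\{\psi>\eta\}$ and $\psi'=(\psi-\eta)_+$. Then $|O|\le|A|+\eta^2$ and $\|\psi-\psi'\|^2\le\eta^2|A|+\eta^4\to0$. Using $\psi'$ as a trial function in $O$,

$$2k_0^2\le\frac{\pi k_0^2}{|O|}+\frac{k_0^2|O|}\pi\le\lambda(O)+\frac{k_0^2|O|}\pi\le\mathcal E+o(1).$$

It follows that $\mathcal E\to2k_0^2$, $|O|\to\pi$ and $\lambda(O)\to k_0^2$. Hence $\liminf|A|\ge\pi$ and $\limsup\|\nabla\psi'\|^2\le k_0^2$.

By Eq. (22), translates of $O$ converge in measure to the unit disc. Since $\psi'$ is bounded in $H^1$, and so in $L^4$, its $L^2$ mass outside the disc vanishes. Rellich's theorem then gives $L^2$ limit points. Each is nonnegative, normalized, supported in the disc, and of energy at most $k_0^2$. Each therefore equals $\phi_0$. ∎

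We apply the Lemma for each $u$ with $w(u)=\sum_xa(x,u)^2>0$. Assign the value $Ra(x,u)/\sqrt{w(u)}$ to the point $x/R$. Let $\bar\psi_u$ take this value on $(x+[0,1)^2)/R$, and let $\psi_u$ be the linear interpolation on half-plaquette triangles. Then

$$\|\bar\psi_u\|=1,\qquad\|\psi_u-\bar\psi_u\|\le\frac cR\|\nabla\psi_u\|,\qquad\mathbb E\|\nabla\psi_u\|^2=R^2\sum_{e=e_1,e_2}\|d_ea\|^2.$$

Put $A_u=A(u)/R$ and $\mathcal E_u=\mathcal E(\psi_u,A_u)$. Eqs. (16,19,21) give $\mathbb E\,\mathcal E_u\le2k_0^2+o(1)$. Together with Eq. (20), they also give $\|\psi_u\|\to1$ and $\int_{A_u^c}\psi_u^2\to0$ in probability.

By the Lemma, $\mathcal E_u\ge2k_0^2-o(1)$ with probability tending to one. As $\mathcal E_u\ge0$, the bound on its mean forces $\mathcal E_u\to2k_0^2$ in probability. The other conclusions of the Lemma then hold in probability as well.

Consequently there are centres $X(u)$ such that, for every smooth compactly supported $h$,

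$$\mathbb E\,h\big(x/R-X(u)\big)\to\int h\,\phi_0^2.\tag{23}$$

Moreover $\liminf\mathbb E|A_u|\ge\pi$. Eqs. (16,19) and the symmetry of the lattice then give

$$R^2\|D_e\Omega\|^2=\tfrac12R^2\langle K\rangle\le\tfrac12k_0^2+o(1)=\|\partial_e\phi_0\|^2+o(1).\tag{24}$$

## IV. DYNAMICS

In this section a fixed smooth compactly supported function $h$ also denotes the operator $\sum_{x,u}h(x/R-X(u))P_x\Pi_u$. Constants may depend on $h$. No regularity of $X(u)$ is needed.

### A. Commutation rules

Put $g=\chi^2h$, with $g_e$ and $d_eg$ taken at fixed $u$. By Eq. (17),

$$U_e^\dagger g=g_eU_e^\dagger+E_e,\qquad E_e=\Theta E_e\Theta,\qquad\|P_xE_e\|\le c\,\chi(x+e)^2.\tag{25}$$

The operator $E_e$ moves the hole from $x+e$ to $x$. For $\xi\in\mathfrak h$, the Schwarz inequality and Eq. (18) give

$$|\langle\xi,E_e\Omega\rangle|\le c\|\Theta\chi_e\xi\|\,\|\Theta\chi\Omega\|\le\frac{c\delta}R\min\left(\|\xi\|,\ \delta\|K^{1/2}\xi\|\right).\tag{26}$$

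An exchange term commutes with $h$ unless its bond has exactly one end in a probe. There are at most $c\ell W^2/r^2$ such bonds. By Eqs. (10,14),

$$|\langle\xi,[H_J,g]\Omega\rangle|\le cJ\ell\,(W/r)^2\|\xi\|=o(R^{-2})\|\xi\|.\tag{27}$$

Call a function $\varrho(x,u)$ *of size $\eta$* if it vanishes for $|x|_\infty>W$ and $|\varrho|\le\eta N/W^2$. By Eq. (12), $|\langle\xi,\varrho\,\xi'\rangle|\le c\eta\|\xi\|\|\xi'\|$ on $\mathfrak h$. The function $g$ is of size $c$. Since $R/W\to0$, Taylor's formula gives

$$R\,d_eg=\chi^2\partial_eh+\varrho_1,\qquad R^2\sum_ed_eg=\chi^2\nabla^2h+\varrho_2,\tag{28}$$

with $\varrho_1,\varrho_2$ of size $o(1)$.

### B. Velocity as a function of position

We first show that $RD_e$ acts on the thermal state as multiplication by $\partial_e\ln\phi_0$. Precisely, for real $h$,

$$\|\chi(RD_e-h)\Omega\|\le\|\partial_e\phi_0-h\phi_0\|+o(1).\tag{29}$$

Unitarity and Eqs. (25,26) give

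$$\langle\Omega,g\Omega\rangle=\langle U_e^\dagger\Omega,U_e^\dagger g\Omega\rangle=\langle(1+D_e)\Omega,\ g_e(1+D_e)\Omega\rangle+o(1/R).$$

Terms with two or more factors among $D_e$ and $d_eg$ are $O(R^{-2})$. By Eqs. (23,28), therefore,

$$2R\,\mathrm{Re}\langle\Omega,gD_e\Omega\rangle=-R\langle\Omega,(d_eg)\Omega\rangle+o(1)\to-\int\phi_0^2\,\partial_eh=2\int h\phi_0\,\partial_e\phi_0.$$

This is the cross term in the square of the left side of Eq. (29). The two diagonal terms are controlled by Eqs. (24) and (23). Their combination proves Eq. (29).

### C. Approximate eigenmodes

We build excitations by multiplying $\Omega$ by a function, in the manner of Feynman [18]. The ratio $h_n=\phi_n/\phi_0$ is smooth on the closed disc, because the boundary zero of $\phi_0$ is simple. Extend it to a smooth compactly supported function. Inside the disc it satisfies

$$\nabla^2h_n+\sum_e\frac{\partial_e\phi_0}{\phi_0}\,\partial_eh_n=-\nu_nh_n,\tag{30}$$

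where the sum runs over all four directions.

Let $\Phi_n$ be the orthogonal projection of $\chi^2h_n\Omega$ on $\mathfrak h$, so that

$$\langle\xi,\Phi_n\rangle=\langle\chi\xi,h_n\chi\Omega\rangle,\qquad\xi\in\mathfrak h.\tag{31}$$

With the norm $\|\xi\|_K=\|\xi\|+R\|K^{1/2}\xi\|$, we claim that

$$\|\Phi_n\|_K\le c,\qquad|\langle\xi,(R^2\mathcal L-\nu_n)\Phi_n\rangle|\le o(1)\|\xi\|_K,\tag{32}$$

uniformly in $\xi\in\mathfrak h$.

Take $g=\chi^2h_n$. Eq. (31) gives $\|\Phi_n\|\le c$. Further,

$$|\langle\xi,D_e\Phi_n\rangle|=|\langle\xi,(g_eD_e+d_eg+E_e)\Omega\rangle|\le c\|\xi\|/R,$$

which proves the first bound.

For the second, we have $\langle\xi,\mathcal L\Phi_n\rangle=\langle\xi,[H,g]\Omega\rangle$ and

$$[K,g]=-\sum_e\left[d_eg+(d_eg)D_e+E_e\right].$$

Eqs. (26–28) yield

$$R^2\langle\xi,\mathcal L\Phi_n\rangle=-\Big\langle\chi\xi,\ \chi\Big(\nabla^2h_n+\sum_e(\partial_eh_n)RD_e\Big)\Omega\Big\rangle+o(1)\|\xi\|_K.$$

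Given $\epsilon>0$, cut off $\partial_e\phi_0/\phi_0$ near the boundary to get a smooth $b_e$ with $\|\partial_e\phi_0-b_e\phi_0\|\le\epsilon$. By Eq. (29), replacing $RD_e$ by $b_e$ costs at most $(c\epsilon+o(1))\|\xi\|$. By Eqs. (23,30),

$$\Big\|\Big(\nabla^2h_n+\sum_eb_e\partial_eh_n+\nu_nh_n\Big)\chi\Omega\Big\|\le c\epsilon+o(1).$$

Here $c$ is independent of $\epsilon$, so Eq. (32) follows.

*The time evolution* keeps $\|\cdot\|_K$ bounded for as long as we need. A hop alters only a bounded number of exchange bonds, so $\|[H,K]\|\le cJ$. For $|s|\le|\tau|R^2$, the expectation of $R^2K$ in $e^{is\mathcal L}\Phi_m$ thus changes by at most $c|\tau|JR^4\le c|\tau|$.

We may therefore insert $\xi=e^{is\mathcal L}\Phi_m$ into Eq. (32). The $s$-derivative of $e^{is\nu_n/R^2}\langle\Phi_m,e^{-is\mathcal L}\Phi_n\rangle$ is then $o(R^{-2})$, and

$$\langle\Phi_m,e^{-i\tau R^2\mathcal L}\Phi_n\rangle=e^{-i\nu_n\tau}\langle\Phi_m,\Phi_n\rangle+o(1).\tag{33}$$

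### D. Correlation function

Fix $n_0$ and put $\epsilon^2=\sum_{n>n_0}\alpha_n^2$. Define

$$h^\tau=\sum_{n\le n_0}\alpha_ne^{-i\nu_n\tau}h_n,\qquad\Phi^\tau=\sum_{n\le n_0}\alpha_ne^{-i\nu_n\tau}\Phi_n,$$

$$V=\frac{iR}2v\Omega=\frac R2(D_{e_1}-D_{-e_1})\Omega.$$

Eq. (29), used for $(e_1,h^0)$ and $(-e_1,-h^0)$, gives $\|\chi V-h^0\chi\Omega\|\le\epsilon+o(1)$. By Eq. (31), also $\|V-\Phi^0\|\le\epsilon+o(1)$. The norms of $V$, $h^\tau\chi\Omega$ and $\Phi^\tau$ are at most $k_0+o(1)$.

Write $\approx$ for equality up to $c\epsilon+o(1)$, with $c$ independent of $n_0$. Using Eqs. (33), (31) and (23) in turn,

$$\begin{aligned}\tfrac14R^2C(\tau R^2)&=\langle V,e^{-i\tau R^2\mathcal L}V\rangle\approx\langle\Phi^0,\Phi^\tau\rangle\approx\langle V,\Phi^\tau\rangle\\&=\langle\chi V,h^\tau\chi\Omega\rangle\approx\langle h^0\chi\Omega,h^\tau\chi\Omega\rangle\approx\sum_{n\le n_0}\alpha_n^2e^{-i\nu_n\tau}.\end{aligned}$$

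Letting $n_0\to\infty$ and using Eq. (7) proves Theorem 1(a).

### E. Sum rule

By Lévy's continuity theorem, $R^2C(d\omega)$ converges weakly, in the variable $\nu=\omega R^2$, to $\sum_nf_n\nu_n\delta(\nu-\nu_n)$. Since $\beta/R^2\to\infty$ and $\mu$ is even, a small neighbourhood of each $\pm\nu_n$ receives the mobility weight $\pi e_0f_n$.

It remains to exclude additional weight, in particular near $\omega=0$, where the thermal factor in Eq. (2) is large. As $\mu\ge0$ and $\sum f_n=1$, it suffices to show that $\int\mu(d\omega)\to2\pi e_0$.

Let $Z(\varphi)$ be the partition function with $U_{\pm e_1}$ replaced by $e^{\pm i\varphi}U_{\pm e_1}$. Differentiating twice gives

$$\frac{Z''(0)}{\beta Z}=\frac1{\pi e_0}\int\mu(d\omega)-2+\tfrac12\langle K\rangle.\tag{34}$$

In the Dyson expansion of $Z(\varphi)$ in the hopping, only winding paths depend on $\varphi$, and these have $n\ge L$ steps. By Hölder's inequality, the trace of a product of $n$ hops and factors $e^{-\tau_iH_J}$ with $\sum\tau_i=\beta$ is at most $Z_0$ in modulus. The constant in $K$ contributes a factor $e^{-4\beta}$, while $Z\ge e^{-8\beta}Z_0$. Thus

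$$|Z''(0)|/Z\le e^{4\beta}\sum_{n\ge L}n^2(4\beta)^n/n!,$$

which vanishes for $L/\beta\to\infty$. Since $\langle K\rangle\to0$, Theorem 1(b) follows. ∎

## V. NONANALYTICITY AT ZERO FREQUENCY

### A. Weight near the band edge

Let $J=0$. Take eigenstates of $K$ with energies $\kappa,\kappa'\in[0,8]$, and give each pair the weight $|v_{\kappa\kappa'}|^2/\mathrm{Tr}\,1$. This defines a measure of mass 2. Each of its moments is independent of $L$ for large $L$, so it has a weak limit $m$. Likewise $z(\beta)=\lim_{L\to\infty}Z/Z_0$ exists.

In the variables $\varepsilon=(\kappa+\kappa')/2$ and $\omega=\kappa'-\kappa$, the measure $m$ is supported in $|\omega|\le2\varepsilon$. The mobility of the infinite lattice is

$$\mu(d\omega)=\frac{2\pi e_0\sinh(\beta\omega/2)}{\omega\,z(\beta)}\,S_\beta(d\omega),\qquad S_\beta(d\omega)=\int_\varepsilon e^{-\beta\varepsilon}m(d\varepsilon,d\omega).\tag{35}$$

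It is thus enough to prove Theorem 2 for $S_\beta$.

For large $\beta$, Eq. (15) gives $z\ge e^{-c\sqrt\beta}$, and Theorem 1(a) gives $C([0,2\omega_1])\ge c/R^2$. Hence

$$\int_{0\le\omega\le2\omega_1}e^{-\beta\kappa}dm\ge e^{-c_1\sqrt\beta}$$

for some constant $c_1$. The region $\kappa>2c_1/\sqrt\beta$ contributes at most $2e^{-2c_1\sqrt\beta}$ and can be dropped. Since $\omega_1\propto\beta^{-1/2}$, we conclude that

$$m(\varepsilon\le\eta)\ge e^{-c/\eta}\quad\text{for all small }\eta>0.\tag{36}$$

### B. Proof of Theorem 2

For an integer $j\ge1$, let $\mathcal B_j$ be the set of $\beta\in[0,j]$ for which $S_\beta$ has on $(-1/j,1/j)$ a density $s_\beta$ that extends holomorphically to $|\omega|<1/j$ with $|s_\beta|\le j$. This set is closed by Montel's theorem. Every $\beta$ at which analyticity holds belongs to some $\mathcal B_j$.

Suppose that one $\mathcal B_j$ has measure $b>0$. We derive a contradiction by interpolating in $\beta$, a device from the theory of separately analytic functions [19]. Constants may now depend on $j$ and $b$.

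*A polynomial filter* selects the band edge. For a large integer $k$, put $\eta=k^{-1/2}$ and

$$\mathcal P(\varepsilon)=\mathsf T_k\big(1+(2\eta-\varepsilon)/4\big)^2,$$

where $\mathsf T_k$ is the Chebyshev polynomial. Then $0\le\mathcal P\le1$ on $[2\eta,8]$, and $\mathcal P\ge\frac14e^{k\sqrt\eta}$ on $[0,\eta]$. By Eq. (36) and $|\omega|\le2\varepsilon$, the measure $S_{\mathcal P}(d\omega)=\int_\varepsilon\mathcal P\,dm$ satisfies

$$S_{\mathcal P}([-2\eta,2\eta])\ge e^{k^{3/4}-ck^{1/2}},\qquad S_{\mathcal P}(|\omega|>4\eta)\le2.\tag{37}$$

*Boltzmann factors approximate the filter.* The absolute values of the coefficients of $\mathcal P$ sum to at most $e^{ck}$. Cauchy's formula for $\varepsilon^l$, with $l!\le(2k)^l$ for $l\le2k$, therefore gives $\mathcal P(\varepsilon)=\int e^{-\lambda\varepsilon}d\zeta(\lambda)$. Here $\zeta$ is a complex measure on $|\lambda|=2k$ of total variation at most $e^{ck}$.

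Choose $\beta_0,\dots,\beta_n\in\mathcal B_j$ with mutual distances at least $b/n$, and replace $e^{-\lambda\varepsilon}$ by its Lagrange interpolant in $\lambda$ at these points. For $|\lambda|=2k\ge j$ and $\varepsilon\in[0,8]$, the error is at most $e^{16k}(32k)^{n+1}/(n+1)!$. The Lagrange basis polynomials are bounded by $(4kn/b)^n$. Taking $n$ to be a sufficiently large fixed multiple of $k$, we obtain coefficients $w_i$ with

$$\Big|\mathcal P(\varepsilon)-\sum_iw_ie^{-\beta_i\varepsilon}\Big|\le1\ \text{ on }[0,8],\qquad\sum_i|w_i|\le e^{ck\ln k}.\tag{38}$$

*The contradiction* comes from the function

$$\Psi(\omega)=\sum_iw_i\int_{\omega-2\eta}^{\omega+2\eta}s_{\beta_i}(\omega')\,d\omega'.$$

It is holomorphic on $|\omega|\le1/(2j)$, where $|\Psi|\le e^{ck\ln k}$. For real $\omega$ it differs from $S_{\mathcal P}([\omega-2\eta,\omega+2\eta])$ by at most 2. By Eq. (37), $|\Psi|\le4$ on the two real slits $6\eta\le|\omega|\le1/(2j)$.

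In the slit disc, the harmonic measure of the circle seen from the origin is $(4/\pi)\arctan(12j\eta)\le c\eta$. This is the standard formula for one radial slit, transferred by $\omega\mapsto\omega^2$. The two-constants theorem [20] gives

$$\ln|\Psi(0)|\le\ln4+ck^{1/2}\ln k.$$

Eq. (37), however, requires $|\Psi(0)|\ge e^{k^{3/4}-ck^{1/2}}-2$. The two bounds are incompatible for large $k$. Every $\mathcal B_j$ thus has measure zero. ∎

## VI. CONCLUSIONS

(a) For $T,J\ll t$ the optical spectrum of a hole tends to the dipole spectrum of a particle in a rigid disc, with no adjustable parameter. Temperature and exchange enter only through the Heisenberg free energy $p(T,J)$. Eq. (4) therefore covers the whole crossover from $\omega_1\propto\sqrt{tT}$ to $\omega_1\propto\sqrt{tJ}$.

(b) The weight above any fixed fraction of $t$ vanishes in this limit. The broad RPA absorption does not survive at low $T$.

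(c) The weight in $|\omega|\le\theta\omega_1$ vanishes for every $\theta<1$. The central peak that dominates the $J=0$ cluster spectra of [1] as $T\to0$ thus retains no weight on the infinite lattice.

(d) Since $T/\omega_1\to0$, the mobility averaged over $|\omega|\le\xi T$ is $o(e_0t/T)$ for every fixed $\xi$. At this resolution the inverse mobility cannot stay linear in $T$. In particular, the marginal Fermi liquid response found in [1] at finite doping, with $\tau^{-1}\sim\omega+\xi T$, cannot extend to a single hole with bounded mass enhancement. This partly answers the question of [6]. The strict dc value is not determined.

(e) The $s\to p$ interpretation of [7] is asymptotically correct, but the upward shift of the peak must reverse on further cooling. At $T=t/70$, Eq. (4) gives $0.65t$, well above the reported value near $0.2t$. It also exceeds the RPA estimate $(4-2\sqrt3)t$ of the wall height. This suggests that those temperatures lie above the asymptotic regime.

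(f) At $J=0$, nonanalyticity at $\omega=0$ is proved for almost every temperature, including almost all $T\gg t$. It is forced by rare FM regions. The proof does not fix the type of singularity or decide the single point $T=\infty$. The feature seen in [1] may reflect a stronger effect, such as long-time tails [21].

(g) Theorem 1 gives neither line widths nor a rate of convergence. It does not address finite doping or the cuprate value $J\simeq0.3t$.
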